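\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Num}{\operatorname{Num}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\RHom}{\mathbf{R}\!\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Bir}{\operatorname{Bir}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Alb}{\operatorname{Alb}}
\newcommand{\Nef}{\operatorname{Nef}}
\newcommand{\Mov}{\operatorname{Mov}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\LieO}{\operatorname{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
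\newcommand{\D}{\mathbf{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\pr}[2]{\langle #1,#2\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{The cone conjecture for moduli spaces on bielliptic surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cone conjecture, Calabi-Yau manifolds, bielliptic surfaces}
\subjclass[2020]{Primary 14J32; Secondary 14D20, 14E30}

\begin{abstract}
We prove the nef and the movable Morrison-Kawamata cone conjectures for
Hilbert schemes of at least three points on a bielliptic surface, for the
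Calabi-Yau manifolds attached to them by Oguiso and Schr\"oer, and for
related moduli spaces of stable objects.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{Mo} and \cite{K2}, Morrison and Kawamata conjectured that, for a
projective manifold $Y$ with $K_Y\equiv 0$, the action of $\Aut(Y)$ on the
effective nef cone and that of $\Bir(Y)$ on the effective movable cone have
rational polyhedral fundamental domains. This is known for surfaces
\cite{St}, \cite{K2} and for abelian varieties \cite{Pr}. For
hyperk\"ahler manifolds, see \cite{MY}, \cite{AV}, and for finite
quotients, see \cite{PS}, \cite{G}. The remaining factors of the
Beauville-Bogomolov decomposition are the Calabi-Yau manifolds. Here the
conjectures are open, and in arbitrary dimension they have been checked for
special series, such as hypersurfaces of Wehler type \cite{CO} and, for the
nef cone, fiber products of Schoen type \cite{GLW}.

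Oguiso and Schr\"oer \cite{OS} found a series of a different kind. For a
bielliptic surface $S$, the Hilbert scheme $\Hilb^n(S)$ has an \'etale
cover which is the product of an elliptic curve and a simply connected
Calabi-Yau manifold of dimension $2n-1$. As far as we know, the cone
conjectures have not been established for these manifolds. We shall prove
both of them for all $n\geq 3$ and all seven types of $S$, with no
genericity assumption on $S$.

More generally, let $v$ be a primitive Mukai vector with $v^2\geq 6$ whose
rank is prime to the order of $\omega_S$. Let $X$ be an Albanese fiber of a
moduli space of Bridgeland stable objects of class $v$. Theorem
\ref{thm:main} gives the two conjectures for every finite \'etale cover $Y$
of $X$. It also shows that all minimal models of $Y$ are smooth and come
from moduli spaces, that they are finite in number up to isomorphism, and
that nef line bundles on $Y$ are semiample. The moduli spaces themselves
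and $\Hilb^n(S)$ are treated in Corollary \ref{cor:total}. The group
$\Bir(X)$ is infinite except for finitely many values of $v^2$ (Proposition
\ref{prop:infinite}). We do not treat $n=2$ or the other ranks.

Autoequivalences of $\D(S)$ fixing $v$ take the place of a Torelli theorem.
The method of wall-crossing is due to Bayer and Macr\`i \cite{BM1},
\cite{BM2} for K3 surfaces, and to Minamide, Yanagida and Yoshioka
\cite{MYY}, \cite{Y2} for abelian surfaces. Our dimension estimates are of
the type used by Nuer and Yoshioka \cite{NY} for Enriques surfaces, and by
Nuer \cite{Nu}, who studied moduli spaces and walls on bielliptic surfaces.
The additional point needed here concerns walls which destabilize a divisor
without contracting it. We show that across such a wall the Mukai
homomorphism changes by a transvection (Proposition \ref{prop:cross}).
Hence the next chamber lies on the opposite side of the wall, and the
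chambers fill the movable cone.

\section{Stable objects on a bielliptic surface}

\subsection{Notation.}
We work over $\C$. Let $S=(\mathsf{E}\times\mathsf{F})/G$ be a bielliptic
surface, where $G$ acts on the elliptic curve $\mathsf{E}$ by translations.
Let $m\in\{2,3,4,6\}$ be the order of $\omega:=\omega_S$, and let
$\pi:A\to S$ be the canonical cover. Thus $A$ is an abelian surface and
$\pi$ is cyclic of degree $m$. We equip $N(S):=\Z\oplus\Num(S)\oplus\Z$
with the even form
$$
\pr{(r,D,s)}{(r',D',s')}:=D\cdot D'-rs'-r's
$$
of signature $(2,2)$. For $F\in\D(S)$ we put $v(F):=\ch(F)$, so that
$\chi(F,F')=-\pr{v(F)}{v(F')}$. The lattice $N(A)$ is defined in the same
way and has signature $(2,\rho(A))$. The map $\pi^*$ multiplies the form by
$m$.

We say that $F$ is \emph{$\omega$-invariant} if $F\otimes\omega\cong F$. By
taking determinants, we see that
\begin{equation}\label{eq:rank}
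F\otimes\omega^{\otimes j}\cong F\ \Longrightarrow\ m\mid j\rk F .
\end{equation}

For a projective manifold $Y$, let $N^1(Y)$ be the real N\'eron-Severi
space. Let $\Nef(Y)$ and $\Mov(Y)$ be the nef cone and the closed movable
cone. A superscript $e$ denotes the intersection with the cone of effective
$\R$-divisors. For any convex cone, a superscript $+$ denotes the convex
hull of the rational points of its closure. Recall that a birational map
between minimal models is an isomorphism in codimension one.

\subsection{Convex cones}

\begin{prop}[{\cite[Thm. 3.8, Prop. 4.1, Application 4.14]{L}}]
\label{prop:L}
Let $C$ be an open convex cone containing no line, and let $\Gamma$ be a
linear group preserving $C$ and a lattice.
\begin{enumerate}
\item For rational polyhedral cones $\Pi_1,\Pi_2\subset C^+$, the set
$\{g\Pi_1\cap\Pi_2\mid g\in\Gamma\}$ is finite.
\item If the translates of finitely many rational polyhedral cones in $C^+$
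cover $C$, then $\Gamma$ has a rational polyhedral fundamental domain in
$C^+$.
\end{enumerate}
\end{prop}

By reduction theory, (2) applies to an arithmetic group acting on the
positive cone of a hyperbolic lattice.

\begin{lem}[{\cite[Prop. 3.4]{MY}}]\label{lem:MY}
Let $C$ be the positive cone of a hyperbolic lattice, let $\Pi\subset C^+$
be a rational polyhedral cone, and let $N>0$. Only finitely many lattice
vectors $u$ satisfy $-N<u^2<0$ and $u^\perp\cap\Pi\cap C\ne\emptyset$.
\end{lem}

\subsection{Action of autoequivalences on the Mukai lattice}

The group $\Aut\D(S)$ was studied by Potter \cite{Po}. We need only the
following.

\begin{lem}\label{lem:FM}
\begin{enumerate}
\item The image of $\Aut\D(S)$ in $\LieO(N(S))$ has finite index.
\item If $v$ is primitive, $v^2=2n>0$ and $\gcd(\rk v,m)=1$, then an
autoequivalence sends $v$ to $(1,0,-n)$.
\end{enumerate}
\end{lem}

\begin{proof}
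By \cite{Se}, $\Num(S)$ has a basis $e,f$ with $e^2=f^2=0$ and $e\cdot f=1$
such that the two elliptic fibrations have fiber classes $\lambda' e$ and
$\lambda f$, where $\lambda$ and $\lambda'$ divide $m$. We identify
$u=(r,xe+yf,s)$ with the matrix
$\left(\begin{smallmatrix}r&x\\y&s\end{smallmatrix}\right)$. Then
$u^2=-2\det u$. The isometries $u\mapsto {}^tPuQ$ with $P,Q\in\SL(2,\Z)$
form a subgroup of finite index in $\LieO(N(S))$.

Consider the fibration with fiber class $\lambda f$. Let
$\left(\begin{smallmatrix}c&a\\d&b\end{smallmatrix}\right)\in\SL(2,\Z)$
with $a>0$ and $\lambda\mid d$. By \cite[Thm. 5.3]{B1}, there is an
equivalence $\D(J(a,b))\to\D(S)$ which acts by this matrix on the rank and
the fiber degree. Here $J(a,b)$ is a relative moduli space of sheaves on
the fibers. Since $\lambda\mid m$, we have $b\equiv\pm1 \bmod \lambda$, and
hence $J(a,b)\cong S$ over the base \cite[sect. 4]{BrM1}.

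The resulting autoequivalence changes the first row $(r,x)$ into $(r,x)Q$,
where
$Q=\left(\begin{smallmatrix}c&d/\lambda\\a\lambda&b\end{smallmatrix}\right)$.
An isometry which does not change the first row is induced by a line bundle
of class $kf$. Hence $u\mapsto uQ$ is induced by an autoequivalence. Using
inverses, shifts, line bundles and the other fibration, we obtain all maps
$u\mapsto{}^tPuQ$ with $P,Q\in\Gamma_0(m)$. This proves (1).

We prove (2). As $v$ is primitive, the Chinese remainder theorem gives a
primitive column vector $q\equiv{}^t(1,0)\bmod m$ such that $vq$ is nonzero
modulo every prime dividing $n$. Then $vq={}^t(\alpha,\beta)$ is primitive,
and $\alpha\equiv \rk v \bmod m$. Hence $\gcd(\alpha,m\beta)=1$, and there
is $p={}^t(p_1,p_2)$ with $m\mid p_2$ and ${}^tpvq=1$. Complete $p$ and $q$
to $P,Q\in\Gamma_0(m)$. Then ${}^tPvQ$ has rank one, and a twist by a line
bundle gives the claim.
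\end{proof}

\subsection{Stability conditions and moduli spaces}

Let $P^+(A)\subset N(A)_\C$ be the component of the set of vectors whose
real and imaginary parts span a positive definite plane which contains
$e^{iH}$ for $H$ ample. By \cite[Thm. 15.2]{B3}, the central charge
$Z=\pr{\Omega}{\cdot}$ makes a component $\Stab(A)$ of the space of
stability conditions into a covering of $P^+(A)$. Its deck group is
generated by the shift $[2]$. This component is preserved by all
autoequivalences (see also \cite{HMS}).

If $\Omega\in\pi^*N(S)_\C$, then the stability conditions over $\Omega$ are
invariant under the Galois group of $\pi$, since this group is finite. They
descend to $S$ by \cite{MMS}: an object $F$ is semistable if and only if
$\pi^*F$ is. Let $\Stab(S)$ be the space of stability conditions so
obtained. It is preserved by $\Aut\D(S)$, because every autoequivalence
lifts to $A$ \cite{BrM2}. Tensoring with $\omega$ preserves stability and
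phases. Every semistable object $F$ on $A$, and hence on $S$, satisfies
$v(F)^2\geq0$.

Semistable objects of a given class and phase form an algebraic stack of
finite type. If all of them are stable, then the coarse moduli space
$M_\sigma(v)$ is a proper algebraic space (\cite{T}, \cite{AP}; see also
\cite{Nu}). Moduli spaces of stable sheaves for general polarizations occur
in this way at large volume.

In view of Lemma \ref{lem:FM} (2), we fix from now on
$$
v=(1,0,-n),\qquad n\geq3 .
$$
Let $\cC$ be the component of $\{\ell\in v^\perp_\R\mid \ell^2>0\}$ on which
$\pi^*(\ell+iv)\in P^+(A)$. We choose a continuous family
$\sigma_\ell\in\Stab(S)$, $\ell\in\cC$, with central charges
$\pr{\ell+iv}{\cdot}$. Objects of class $v$ are taken of phase $1/2$.

\begin{lem}\label{lem:slice}
For each $\sigma\in\Stab(S)$ there is $\ell\in\cC$ such that $\sigma$ and
$\sigma_\ell$ have, up to shift, the same stable and the same semistable
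objects of class $v$.
\end{lem}

\begin{proof}
Using the action of $\widetilde{\GL}{}^+(2,\R)$, we may assume that the
central charge is $\pr{\ell+i\eta}{\cdot}$, where
$\pr{\ell}{v}=\pr{\ell}{\eta}=0$ and $\pr{\eta}{v}>0$. Then $\eta$ and $v$
lie in the same positive cone of $\ell^\perp$. So we can move $\eta$
linearly to $v$ and lift the path to $\Stab(S)$. The real part of the
central charge is constant along the path. Hence the stable factors of a
semistable object of phase $1/2$ remain stable of phase $1/2$ nearby. Thus
semistability of phase $1/2$ is open and closed along the path, and the
stable factors do not change.
\end{proof}

A \emph{wall} is a nonempty hyperplane section $u^\perp\cap\cC$, where
$u\in N(S)$ satisfies $u^2\geq0$ and $0<\pr{u}{v}<v^2$. The vector
$v^2u-\pr{u}{v}v\in v^\perp$ has square at least $-(v^2)^3$. So Lemma
\ref{lem:MY} applies to the walls. A \emph{chamber} is a component of the
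complement of the walls. For $\ell$ in a chamber there is no strictly
semistable object of class $v$, and $M_\ell:=M_{\sigma_\ell}(v)$ depends
only on the chamber.

Since $\rk v=1$, there is a universal family $\cE$ on $M_\ell\times S$. The
Mukai homomorphism $\theta:v^\perp_\R\to N^1(M_\ell)$ is given by
\begin{equation}\label{eq:theta}
\theta(x)\cdot C=\pr{x}{v(\mathbf{R}p_{S*}(\cE|_{C\times S}))}
=-\deg_C\RHom_S(x,\cE),
\end{equation}
where $C$ is a curve and $\RHom_S$ is taken along the factor $S$. We use
the same symbol $\theta$ for its restrictions to subvarieties and their
covers. By \cite[Lem. 3.3]{BM1}, $\theta(x)$ is nef for all $x$ in the
closure of the chamber. If moreover $x\in\cC$, and the general points of
$C$ have the same $\sigma_x$-stable factors, then $\theta(x)\cdot C=0$.

All of this applies equally to the primitive class $\pi^*v$ on $A$. In that
case we write $M^A$ and $\theta_A$. The space $M^A$ is projective for each
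chamber, and its Albanese fibers are of generalized Kummer type \cite{MYY},
\cite{Y1}, \cite{Y2}. Nef line bundles on a projective manifold of this
type are semiample. This follows from the base point free theorem and, for
isotropic classes, from \cite{Y2}, \cite{Mat}.

\begin{prop}\label{prop:moduli}
Let $\ell$ be in a chamber.
\begin{enumerate}
\item $M_\ell$ is smooth and projective of dimension $2n+1$, and
$K_{M_\ell}\equiv0$.
\item Let $X\subset M_\ell$ be a connected closed submanifold with
$H^1(X,\mathcal{O}_X)=0$. If $x$ is a rational point of the closure of the
chamber in $v^\perp_\R$, then $\theta(x)|_X$ is semiample.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E\in M_\ell$. By \eqref{eq:rank},
$\Hom(E,E\otimes\omega^{\otimes j})=0$ for $0<j<m$. Hence $\Ext^2(E,E)=0$,
and $M_\ell$ is smooth of dimension $v^2+1$. The class
$\ch(\cE^\vee\otimes\cE)$ has no component of odd degree, and
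$\operatorname{td}(S)=1$. So Grothendieck-Riemann-Roch gives
$K_{M_\ell}\equiv0$.

The socle of the semistable object $\pi^*E$ descends to $S$, so $\pi^*E$ is
polystable. It is stable, because $\End(\pi^*E)=\C$. Therefore $\pi^*$
defines a morphism $M_\ell\to M^A$ for any chamber for $A$ whose closure
contains $\pi^*\ell$. Each fiber consists of objects
$E\otimes\omega^{\otimes j}$. So this morphism is finite, and (1) follows.

For (2), take $\ell$ rational. By Lemma \ref{lem:MY}, we can move $\ell$
towards $x$ so that every wall for $A$ which meets the segment
$\pi^*[\ell,x)$ contains it. Then $\pi^*x$ lies in the closure of the above
chamber for $A$, so $\theta_A(\pi^*x)$ is nef. Its pull-back is
$m\theta(x)$. Since $X$ is mapped into an Albanese fiber of $M^A$, the
claim follows.
\end{proof}

Let $\Gamma\subset\LieO(v^\perp)$ be the image of the group of
autoequivalences fixing $v$. It preserves $\cC$, and it has finite index by
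Lemma \ref{lem:FM} (1). An autoequivalence inducing $g\in\Gamma$ sends
$\sigma_\ell$ to an even shift of $\sigma_{g\ell}$. So it gives an
isomorphism
\begin{equation}\label{eq:equiv}
\phi:M_\ell\to M_{g\ell},\qquad \phi^*\theta(gx)=\theta(x).
\end{equation}

\section{Wall-crossing}\label{sect:wall}

In this section, $\ell_0$ is a point of a wall which does not lie on a
rational ray. Then $\cH:=\ell_0^\perp\cap N(S)$ is a hyperbolic lattice of
rank two containing $v$, and the wall spans $\cH^\perp_\R$. Let $\ell_+$
and $\ell_-$ be nearby points on the two sides, and put
$M_\pm:=M_{\ell_\pm}$.

Let $\cP$ be the category of $\sigma_{\ell_0}$-semistable objects of phase
$1/2$. It is an abelian category of finite length. The classes of its
objects lie in the closed positive cone of $\cH$ containing $v$. The points
of $M_\pm$ are the objects of $\cP$ of class $v$ whose proper nonzero
subobjects $F$ all satisfy $\pr{\ell_\pm}{v(F)}>0$. Let $Z\subset M_+$ be
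the closed set of objects which are not $\sigma_{\ell_0}$-stable. Its
complement is also an open subset of $M_-$.

\begin{defn}
We say that $\ell_0$ is of \emph{Hilbert-Chow type} if $\cP$ contains an
$\omega$-invariant object whose class $w$ satisfies $w^2=0$ and
$\pr{v}{w}=1$.
\end{defn}

\subsection{Dimension estimates}

\begin{lem}\label{lem:simple}
Consider objects $F\in\cP$ of class $u$ with $\End(F)=\C$.
\begin{enumerate}
\item Those which are not $\omega$-invariant have at most $u^2+1$ moduli.
\item Those which are $\omega$-invariant have at most $u^2/m+2$ moduli, and
each of them deforms with at least two moduli.
\end{enumerate}
In particular, there are at most $u^2+1$ moduli if $u^2>0$.
\end{lem}

\begin{proof}
An object which is $\omega$-invariant satisfies
$\End(\pi^*F)\cong\C[t]/(t^m-1)$. Hence $\pi^*F$ is the direct sum of the
$m$ Galois conjugates of a semistable object $F'$ with $\End(F')=\C$, and
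$F\cong\pi_*F'$. The orthogonal projection of $v(F')$ to $\pi^*N(S)_\R$ is
$\pi^*u/m$, and the orthogonal complement of this subspace is negative
definite. So $0\leq v(F')^2\leq u^2/m$. The object $F'$ has a smooth
deformation space of dimension $v(F')^2+2$, and $\pi_*$ is finite-to-one on
such objects. This gives (2).

We use (1) only for objects which are stable, either for $\sigma_{\ell_0}$
or for the slope $\mu$ defined below, and it is to be read with this
assumption. For these, $\Hom(F,F\otimes\omega)=0$, and hence
$\ext^1(F,F)=u^2+1$.
\end{proof}

We define a slope on $\cP$ by $\mu(u):=\pr{\ell_+}{u}/\pr{v}{u}$. Two
classes have the same slope if and only if they are proportional. Let
$\mathcal{M}(u)$ be the stack of $\mu$-semistable objects of class $u$, and
put $\varepsilon(u):=\dim\mathcal{M}(u)-u^2$. For fixed $F',F''\in\cP$, the
stack of extensions $0\to F'\to F\to F''\to0$ has dimension
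\begin{equation}\label{eq:ext}
\ext^1(F'',F')-\hom(F'',F')=\pr{v(F')}{v(F'')}+\hom(F',F''\otimes\omega).
\end{equation}

\begin{lem}\label{lem:excess}
\begin{enumerate}
\item If $u^2>0$, then $\varepsilon(u)\leq0$.
\item If $w$ is primitive and isotropic, then $\varepsilon(lw)\leq l$. If
moreover $\cP$ has no $\omega$-invariant object of class $w$, then
$\varepsilon(lw)\leq l/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $u_1,\dots,u_k$ be the classes of the $\mu$-stable factors. They
are proportional to $u$, so $\pr{u_i}{u_j}\geq2$. By Lemma \ref{lem:simple}
and \eqref{eq:ext}, the corresponding stratum has dimension at most
$\sum u_i^2+\sum_{i<j}(\pr{u_i}{u_j}+1)\leq u^2$.

(2) The Jordan-H\"older factors in $\cP$ of an object of class $lw$ have
classes in $\Z w$. For two such factors we have
$\ext^1(F,F')=\hom(F,F')+\hom(F',F\otimes\omega)$. Hence the object is a
direct sum of blocks, each of which has all its factors in one orbit
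$\{F\otimes\omega^{\otimes j}\}$.

We first fix the orbit. Given a block $E_0$, we define subobjects $E_i$
successively as follows. Choose a simple quotient $F_i$ of $E_{i-1}$,
taking $F_i=F_{i-1}\otimes\omega$ whenever this is possible. Put
$c_i:=\hom(E_{i-1},F_i)$ and $E_i:=\ker(E_{i-1}\to F_i^{\oplus c_i})$. Then
$\hom(E_i,F_i\otimes\omega)\leq c_{i+1}$, where we put $c_{i+1}=0$ if
$E_i=0$. By \eqref{eq:ext}, the blocks with given $(F_i,c_i)$ form a stack
of dimension at most
$$
\sum_i(c_ic_{i+1}-c_i^2)\leq-1 .
$$
Now let the orbit vary. By Lemma \ref{lem:simple}, a block contributes at
most $1$ if $F$ is $\omega$-invariant, and at most $0$ otherwise. The
number of blocks of the first kind is at most $l$. It is at most $l/2$
under the additional assumption.
\end{proof}

\begin{prop}\label{prop:codim}
\begin{enumerate}
\item If $\ell_0$ is not of Hilbert-Chow type, then
$\operatorname{codim}Z\geq1$.
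\item If $\cH$ has no isotropic vector $w$ with $\pr{v}{w}\in\{1,2\}$, then
$\operatorname{codim}Z\geq2$.
\end{enumerate}
\end{prop}

\begin{proof}
An object of $Z$ is not $\mu$-semistable. Let $u_1,\dots,u_k$ ($k\geq2$) be
the classes of its Harder-Narasimhan factors. The last term of
\eqref{eq:ext} vanishes for this filtration, and the stack of objects of
$M_+$ has dimension $v^2$. So the codimension of the stratum is at least
$$
c:=\sum_{i<j}\pr{u_i}{u_j}-\sum_i\varepsilon(u_i).
$$
The $u_i$ are pairwise non-proportional. If none of them is isotropic, then
$c\geq2$ by Lemma \ref{lem:excess}. Otherwise write $v=l_1w_1+l_2w_2+u$.
Here $w_1,w_2$ are the primitive isotropic vectors of the closed positive
cone of $\cH$, the $l_iw_i$ are the isotropic classes among the $u_j$ (or
zero), and $u$ is the sum of the other classes. We put
$t_i:=\pr{v}{w_i}$ and $\varepsilon_i:=\varepsilon(l_iw_i)$, with
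$\varepsilon(0)=0$.

(I) Assume that $u\ne0$, and say $l_1>0$. Then
$$
c\geq l_1l_2\pr{w_1}{w_2}+\sum_{i=1}^2(l_i\pr{w_i}{u}-\varepsilon_i),
$$
and the three terms are non-negative. Hence $c\geq1$ if $l_2>0$, and in any
case $c\geq l_1t_1-\varepsilon_1$. The last number is at least $2$ if
$t_1\geq3$. It is positive unless $t_1=1$ and $\varepsilon_1=l_1$, in which
case $\ell_0$ is of Hilbert-Chow type.

(II) Assume that $u=0$. Then $n=l_1t_1=l_2t_2$ and
$c=n-\varepsilon_1-\varepsilon_2$. Since $\rk v=1$, we may assume that
$m\nmid\rk w_2$. By \eqref{eq:rank}, $\varepsilon_2\leq l_2/2$. In case (2)
we get $c\geq n-n/3-n/6>1$. In case (1) we have $\varepsilon_1\leq n/2$ and
$\varepsilon_2\leq n/2$. If $\varepsilon_2=n/2$, then
$t_2=l_1\pr{w_1}{w_2}=1$, and so $\varepsilon_1\leq l_1=1<n/2$. Thus $c>0$.
\end{proof}

\subsection{The birational type of the moduli spaces}

\begin{prop}\label{prop:HC}
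Assume that $\ell_0$ is of Hilbert-Chow type. Then every component of
$M_\pm$ is isomorphic to $\Hilb^n(S)\times\Pic^0(S)$, and $\theta(\ell_0)$
has degree zero on the curves contracted by the Hilbert-Chow morphism.
\end{prop}

\begin{proof}
Every object of $\cP$ of class $w$ is stable, since $w$ is primitive and
extremal. The tangent spaces of $M_{\sigma_{\ell_0}}(w)$ have dimension at
most $2$, with equality exactly at the $\omega$-invariant objects. By Lemma
\ref{lem:simple} (2), some component $S'$ is therefore a smooth projective
surface consisting of $\omega$-invariant objects. It carries a universal
family, because $\pr{v}{w}=1$. Distinct points of $S'$ are orthogonal. So
the family defines an equivalence $\D(S')\cong\D(S)$ \cite{B2}, and
$S'\cong S$ by \cite[sect. 6]{BrM1}.

We transport $\sigma_{\ell_0}$ to $S'$. All skyscraper sheaves are then
stable objects of $\cP$. By \cite[Lem. 10.1]{B3}, whose proof is valid on
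any smooth projective surface, the other stable objects of $\cP$ have the
form $V[1]$ with $V$ locally free. An object $E\in M_\pm$ has rank $-1$ on
$S'$. Hence its factors are a shifted line bundle and $n$ skyscraper
sheaves.

On one side of the wall we have $\Hom(E,\mathcal{O}_p)=0$ for all $p$. Then
$E=(L\otimes I_W)[1]$ for a line bundle $L$ and a subscheme $W$ of length
$n$. On the other side we have $\Hom(\mathcal{O}_p,E)=0$ for all $p$, and
the same conclusion holds for $E^\vee[2]$. Thus $M_\pm$ is an open and
proper subspace of $\Hilb^n(S')\times\Pic(S')$. If $C$ is contracted by the
Hilbert-Chow morphism, then the class $v(\mathbf{R}p_{S*}(\cE|_{C\times
S}))$ in \eqref{eq:theta} is a combination of $v$ and $w$. So it is
orthogonal to $\ell_0$.
\end{proof}

The wall defined by $w=(0,0,-1)$ is of Hilbert-Chow type, and the
equivalence is a shift. So there is a chamber for which $M_\ell$
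parametrizes the sheaves $L\otimes I_W$ on $S$. We call it the
\emph{Hilbert chamber}.

\begin{cor}\label{cor:birational}
For every chamber, every component $M$ of $M_\ell$ is birational to
$\Hilb^n(S)\times\Pic^0(S)$.
\end{cor}

\begin{proof}
Move $\ell$ along a very general segment to the wall $(0,0,-1)^\perp$. By
Proposition \ref{prop:codim} (1), we can follow $M$ birationally until the
first point of Hilbert-Chow type. There Proposition \ref{prop:HC} applies.
\end{proof}

In particular $\dim\Alb(M)=2$. Since $K_M\equiv0$, the Albanese map is
surjective with connected fibers \cite{K1}. The abelian surface
$T:=\mathsf{E}\times\Pic^0(S)$ acts on $M$ by translations and tensor
products. Consider the morphism
$$
\mathfrak{a}:M\to\Pic^0(A)\times \Pic^0(\widehat{A}),\qquad
E\mapsto(\det\pi^*E,\ \det\widehat{\pi^*E}),
$$
where the second hat denotes Mukai's Fourier transform (cf. \cite{Y1}). The
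objects $\pi^*E$ and $\widehat{\pi^*E}$ have nonzero rank and $c_1=0$.
Hence the restriction of $\mathfrak{a}$ to a $T$-orbit is finite, and so is
the orbit map. It follows that $T\to\Alb(M)$ is an isogeny, and that the
Albanese fibers are the connected components of the fibers of
$\mathfrak{a}$.

Thus all Albanese fibers are smooth, and $T$ permutes them transitively. We
denote one of them by $X_M$. By Corollary \ref{cor:birational} and Lemma
\ref{lem:picard}, $\pi_1(X_M)$ is finite, and every connected \'etale cover
of $X_M$ has Picard number $3$.

\subsection{Change of the Mukai homomorphism}

\begin{prop}\label{prop:cross}
Let $M$ be a component of $M_+$, and put $X:=X_M$. One of the following
holds.
\begin{enumerate}
\item[(A)] A prime divisor of $X$ is covered by curves $C$ with
$\theta(\ell_0)\cdot C=0$.
\item[(B)] There are a component $M'$ of $M_-$, a birational map
$\psi:X\dashrightarrow X_{M'}$, and vectors $w\in\cH$ and $y\in\cH^\perp$
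such that
\begin{equation}\label{eq:transvection}
\psi^*\theta(x)=\theta(x+\pr{x}{w}y),\qquad x\in v^\perp_\R .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (A) fails. By Proposition \ref{prop:HC}, $\ell_0$ is not of
Hilbert-Chow type. By Proposition \ref{prop:codim}, $M\setminus Z$ is a
nonempty $T$-invariant open subset of a component $M'$ of $M_-$. This
defines $\psi$. Let $D$ be the union of the components of $Z\cap M$ of
codimension one. Each of them is $T$-invariant. If $D=\emptyset$, then
\eqref{eq:transvection} holds with $y=0$. So we assume that
$D\ne\emptyset$.

(I) We first determine the general objects of $D$. Let $u_1,\dots,u_k$
($k\geq2$) be the classes of the Jordan-H\"older factors of a general point
of a component of $D$. Let $s$ be the number of factors which are isotropic
and $\omega$-invariant. By Lemma \ref{lem:simple}, the factors have at most
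$\sum u_i^2+k+s$ moduli.

Suppose that they have fewer than $\dim D=2n$ moduli. Then this component
is covered by curves whose general points have the same factors. On such a
curve $\mathfrak{a}$ is constant and $\theta(\ell_0)$ has degree zero. This
gives (A), a contradiction. Therefore
\begin{equation}\label{eq:JH}
2\sum_{i<j}\pr{u_i}{u_j}\leq k+s .
\end{equation}
Let $p$ be the number of $i$ with $u_i^2>0$.

If $p\geq2$, then the left side of \eqref{eq:JH} is at least
$2p(p-1)+2p(k-p)\geq2k$, while $s\leq k-2$. This is impossible.

If $p=0$, let $a\geq b\geq1$ be the numbers of factors on the two isotropic
rays. The left side is $2n\geq2ab$. We have $s\leq k-1$ by \eqref{eq:rank}.
So $ab\leq n\leq a+b-1$, which means $b=1$ and $a=n$. Then the first $a$
factors have a common class $w$ with $\pr{v}{w}=1$, and \eqref{eq:JH} gives
$s\geq n-1\geq2$. Hence $\ell_0$ is of Hilbert-Chow type, a contradiction.

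Thus $p=1$. Since $s\leq k-1$, \eqref{eq:JH} forces
$\sum_{i<j}\pr{u_i}{u_j}=k-1$ and $s\geq k-2$. So all isotropic factors
have the same class $w$, and $\pr{v}{w}=1$. As $\ell_0$ is not of
Hilbert-Chow type, we get $s=0$ and $k=2$.

We have shown that a general $E\in D$ has two factors $W$ and $Q$, of
classes $w$ and $v-w$. The vector $w$ does not depend on the component of
$D$, since the other primitive isotropic vector $v-nw$ has pairing $n\ne1$
with $v$. The factor $Q$ is not $\omega$-invariant, for otherwise the
factors would have at most $1+(n+1)<2n$ moduli. So we have
\begin{equation}\label{eq:vanish}
\Ext^2(W,W)=\Ext^2(Q,Q)=0,\qquad \ext^1(W,Q)=\ext^1(Q,W)=1 .
\end{equation}

We assume that $\pr{\ell_+}{w}>0$, so that there is an exact sequence
$0\to W\to E\to Q\to0$. The other case is treated in (IV).

(II) We next compare the two universal families. The natural map
$$
\kappa:\Ext^1(E,E)\to\Ext^1(E,Q)\to\Ext^1(W,Q)
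$$
is surjective. Indeed, $\Ext^2(E,W)=\Hom(W\otimes\omega^{-1},E)^\vee=0$ and
$\Ext^2(Q,Q)=0$. The subobject $W$ deforms along $D$ at a general point.
Hence $\ker\kappa$ is the tangent hyperplane of $D$.

Let $C\subset X$ be a general complete intersection curve of very ample
divisors. The classes of such curves span the dual of $N^1(X)$. The curve
$C$ lies in the locus where $\psi$ is an isomorphism. It meets $Z$ only at
general points of $D$, and it does so transversally. We define $\cE'$ on
$C\times S$ by the triangle
$$
\cE'\to\cE|_{C\times S}\to\bigoplus_{c\in C\cap D}\mathcal{O}_c\boxtimes Q_c .
$$
For $c\in C\cap D$, the fiber $\cE'_c$ is an extension
$0\to Q_c\to\cE'_c\to W_c\to0$. Its class spans $\kappa(T_cC)\neq0$. So
$\cE'_c$ belongs to $M_-$, and $\cE'$ is the family which defines
$\psi|_C$. By \eqref{eq:theta},
\begin{equation}\label{eq:modification}
\psi^*\theta(x)=\theta(x)+\pr{x}{w}\,D|_X .
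\end{equation}

(III) We compute the class of $D|_X$. No object of
$B:=M_{\sigma_{\ell_0}}(w)$ is $\omega$-invariant. So $B$ is a smooth
projective curve, possibly disconnected. Let $\cW$ be a universal family on
$B\times S$, and put $K:=\RHom_S(\cW,\cE)$ on $B\times X$.

By stability, $\Hom(E,\cW_b\otimes\omega)=0$ for all $b\in B$ and $E\in X$.
Hence $K$ is a complex $K^0\to K^1$ of vector bundles with
$\rk K^1-\rk K^0=1$. Since $H^1(X,\mathcal{O}_X)=0$, we can twist $\cW$ by
a line bundle on $B$ so that $c_1(K^1-K^0)$ is numerically the pull-back of
a class $\xi$ on $X$.

On $B\times C$, the map $K^0\to K^1$ degenerates exactly at the points
$(W_c,c)$, $c\in C\cap D$. At such a point $\hom(W,E)=1$, and there is an
exact sequence
$$
0\to\Ext^1(W,W)\to\Ext^1(W,E)\to\Ext^1(W,Q)\to0 .
$$
The derivative of $K^0\to K^1$ maps $T_WB$ onto the first term, and by (II)
it maps $T_cC$ onto the last term. So the degeneracy scheme is reduced, and
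the Porteous formula gives $c_2(K^1-K^0)=D\cdot C$ on $B\times C$. By
Grothendieck-Riemann-Roch, the direct image of $K^1-K^0$ on $C$ has rank
$\chi(\mathcal{O}_B)$ and degree $\chi(\mathcal{O}_B)\,\xi\cdot C-D\cdot C$.
Put
$$
y_0:=v\bigl((\mathbf{R}p_{S*}\cW^\vee)^\vee\bigr)-\chi(\mathcal{O}_B)\,w .
$$
Then $-\RHom_S(y_0,\cE)$ has rank $0$ and degree $-D\cdot C$. That is,
$\pr{y_0}{v}=0$ and $\theta(y_0)=-D|_X$.

It remains to show that $\pr{y_0}{w}=0$. Fix $W_0\in B$. Then
$-\pr{y_0}{w}=\chi(B,\RHom_S(\cW,W_0))$. This complex is supported at the
two distinct points $W_0$ and $W_0\otimes\omega^{-1}$. Near $W_0$ it is a
complex $\mathcal{O}_B\to\mathcal{O}_B$ in degrees $0,1$. Its differential
has a simple zero, because the derivative is the Kodaira-Spencer map. Near
$W_0\otimes\omega^{-1}$, Serre duality shows that it has the same form in
degrees $1,2$. The two points contribute $-1$ and $+1$ to the Euler
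characteristic. Hence $y_0\in\cH^\perp$, and \eqref{eq:modification} gives
\eqref{eq:transvection} with $y=-y_0$.

(IV) Assume that $\pr{\ell_+}{w}<0$. Then the exact sequence is
$0\to Q\to E\to W\to0$. Step (II) holds with $W$ and $Q$ interchanged, and
it gives $\psi^*\theta(x)=\theta(x)-\pr{x}{w}D|_X$. In (III) we use
$K:=\RHom_S(\cE,\cW)$, the exact sequence
$$
0\to\Ext^1(W,W)\to\Ext^1(E,W)\to\Ext^1(Q,W)\to0,
$$
and $y_0:=v(\mathbf{R}p_{S*}\cW)-\chi(\mathcal{O}_B)w$. The same
computation gives $y_0\in\cH^\perp$ and $\theta(y_0)=D|_X$. So again
$y=-y_0$.
\end{proof}

\begin{rem}\label{rem:side}
The map $x\mapsto x+\pr{x}{w}y$ is invertible. It fixes the wall pointwise
and preserves each of its two sides. It is not an isometry unless it is the
identity. For this reason we do not describe the movable cone as a subcone
of $\cC$.
\end{rem}

\section{Proof of the cone conjecture}

We shall combine Proposition \ref{prop:cross} with Proposition
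\ref{prop:L}. For related uses of Looijenga's results, see \cite{GLSW}.

\begin{thm}\label{thm:main}
Let $S$ be a bielliptic surface. Let $v\in N(S)$ be a primitive vector with
$v^2\geq6$ whose rank is prime to the order of $\omega_S$. Let
$\sigma\in\Stab(S)$ be general, let $X$ be an Albanese fiber of a component
of $M_\sigma(v)$, and let $Y$ be a connected finite \'etale cover of $X$.
\begin{enumerate}
\item $\Mov^e(Y)=\Mov^+(Y)$, and $\Bir(Y)$ acts on this cone with a
rational polyhedral fundamental domain.
\item $\Nef^e(Y)=\Nef^+(Y)$, and $\Aut(Y)$ acts on this cone with a
rational polyhedral fundamental domain.
\item Every minimal model of $Y$ is an \'etale cover of an Albanese fiber
of a component of some $M_{\sigma'}(v)$. In particular it is smooth. There
are finitely many minimal models up to isomorphism.
\item Every nef line bundle on $Y$ is semiample.
\end{enumerate}
\end{thm}

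\begin{rem}
The Calabi-Yau manifold of \cite{OS} is the universal cover of an Albanese
fiber of $\Hilb^n(S)$. So it is covered by the theorem for all $n\geq3$.
\end{rem}

\begin{proof}
By Lemmas \ref{lem:FM} and \ref{lem:slice}, we may assume that
$v=(1,0,-n)$ and that $\sigma=\sigma_\ell$ with $\ell$ in a chamber.

(I) Take a rational polyhedral fundamental domain for $\Gamma$ in $\cC^+$.
By Lemma \ref{lem:MY}, the walls cut it into finitely many rational
polyhedral cones of dimension three. We call their $\Gamma$-translates
\emph{cells}. The cells form a locally finite cover of $\cC$, and the
interior of each cell lies in a chamber.

A \emph{tile} is a cone of the form $\varphi^*\theta(\Delta)\subset
N^1(Y)$, where
\begin{itemize}
\item $\Delta$ is a cell, and $M$ is a component of the moduli space of its
chamber;
\item $Y'$ is a connected \'etale cover of $X_M$ such that
$\theta:v^\perp_\R\to N^1(Y')$ is an isomorphism;
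\item $\varphi:Y\dashrightarrow Y'$ is a birational map.
\end{itemize}
By Corollary \ref{cor:birational} and Lemma \ref{lem:picard}, the Hilbert
chamber provides a tile. By Proposition \ref{prop:moduli} (2),
$\theta(\Delta)$ is spanned by semiample classes. So each tile is a
rational polyhedral cone in $\Mov^e(Y)\cap\Mov^+(Y)$, and its interior
consists of classes which are ample on $Y'$.

By \eqref{eq:equiv}, every tile can be obtained from one of finitely many
cells $\Delta$. For each of them there are finitely many $M$ and $Y'$, and
two choices of $\varphi$ differ by an element of $\Bir(Y)$. Hence the tiles
form finitely many $\Bir(Y)$-orbits. We apply Proposition \ref{prop:L} (1)
to the big cone of $Y$ and obtain the following.
\begin{itemize}
\item[$(*)$] If $\Pi$ is a rational polyhedral cone of pseudoeffective
classes, then the intersections of $\Pi$ with the tiles form a finite set
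of closed cones.
\end{itemize}

(II) We show that the tiles cover the interior $\Mov^\circ(Y)$ of the
movable cone. Let $\alpha$ be a very general point of a tile, and let
$\beta$ be a very general point of $\Mov^\circ(Y)$. Since $\dim N^1(Y)=3$,
the segment $[\alpha,\beta]$ meets no rational ray and lies in no rational
plane.

Suppose that the segment leaves a tile $\varphi^*\theta(\Delta)$ at the
point $\varphi^*\theta(\ell_0)$. Then $\ell_0\in\cC$ lies in the relative
interior of a facet of $\Delta$, and it is not on a rational ray. Let
$\Delta'$ be the cell adjacent to $\Delta$ at $\ell_0$. If $\ell_0$ is not
on a wall, then the segment enters the tile $\varphi^*\theta(\Delta')$.

If $\ell_0$ is on a wall, we apply Proposition \ref{prop:cross}. A class in
$\Mov^\circ(Y')$ is the sum of an ample class and a positive combination of
linear systems without fixed components. So it is positive on a general
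member of any family of curves which covers a divisor. This excludes (A).
In case (B), $\psi$ identifies the fundamental groups. So it lifts to a
birational map $\psi'$ from $Y'$ to an \'etale cover of $X_{M'}$. By
\eqref{eq:transvection} and Remark \ref{rem:side},
$(\psi'\varphi)^*\theta(\Delta')$ is a tile, and the segment enters it.

By $(*)$, this process reaches $\beta$ after finitely many steps. So the
union of the tiles is dense in $\Mov^\circ(Y)$. It is also closed in
$\Mov^\circ(Y)$ by $(*)$. This proves the claim.

(III) Let $\beta\in\Mov^e(Y)\cup\Mov^+(Y)$, and let $h$ be an ample
divisor. There is a rational polyhedral cone $\Pi$ of pseudoeffective
classes which contains $\beta$ and $h$. By (II), each $\beta+th$ with $t>0$
lies in a tile. By $(*)$, so does $\beta$. Hence both $\Mov^e(Y)$ and
$\Mov^+(Y)$ are equal to the union of the tiles. Now (1) follows from
Proposition \ref{prop:L} (2).

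The ample cone of a minimal model of $Y$ is an open subset of $\Mov(Y)$. So
it meets the interior of a tile. An isomorphism in codimension one which
sends an ample class to an ample class is an isomorphism. Therefore the
minimal model is isomorphic to one of the finitely many $Y'$ in (I). This
proves (3).

Finally, consider the tiles whose interior meets the ample cone of $Y$. For
them $\varphi$ is an isomorphism, so they are spanned by semiample classes
of $Y$. By (II) and $(*)$, they cover the ample cone. As above, their union
is then equal to both $\Nef^e(Y)$ and $\Nef^+(Y)$. An element of $\Bir(Y)$
which maps one such tile to another is an automorphism. So these tiles form
finitely many $\Aut(Y)$-orbits, and Proposition \ref{prop:L} (2) gives (2).
Every rational nef class lies in one of them. Since
$H^1(Y,\mathcal{O}_Y)=0$, we get (4).
\end{proof}

\subsection{The moduli spaces and the Hilbert schemes}

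\begin{cor}\label{cor:total}
Let $M$ be a component of $M_\sigma(v)$ as in Theorem \ref{thm:main}, or
let $M=\Hilb^n(S)$ with $n\geq3$. Then $\Aut(M)$ acts on $\Nef^e(M)$, and
$\Bir(M)$ acts on $\Mov^e(M)$, with rational polyhedral fundamental
domains.
\end{cor}

\begin{proof}
We have $M=(X\times T)/H$. Here $X$ is an Albanese fiber, $T$ is
$\mathsf{E}\times\Pic^0(S)$ or $\mathsf{E}$, and $H$ is the finite kernel
of $T\to\Alb(M)$. By Corollary \ref{cor:birational} and Lemma
\ref{lem:picard}, $N^1(M)\to N^1(X)$ is surjective. So $H$ acts trivially
on $N^1(X)$. Since $H^1(X,\mathcal{O}_X)=0$, we get
$N^1(M)=N^1(X)\oplus N^1(T)$. By the K\"unneth formula,
$$
\Nef^e(M)=\Nef^e(X)\times\Nef^e(T),\qquad
\Mov^e(M)=\Mov^e(X)\times\Nef^e(T).
$$

The manifold $X$ has no nonzero vector field. So the kernel of
$\Bir(X)\to\GL(N^1(X))$ is a finite normal subgroup. It contains the image
of $H$. Hence the elements commuting with $H$ have finite index in
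$\Bir(X)$ and in $\Aut(X)$. The group automorphisms of $T$ which fix $H$
pointwise also form a subgroup of finite index. The products of these
subgroups act on $M$. The claim now follows from Theorem \ref{thm:main},
the cone conjecture for $T$ \cite{Pr}, and Proposition \ref{prop:L} (2).
\end{proof}

\section{An example of infinite birational automorphism groups}

We show that the movable cone in Theorem \ref{thm:main} is in general not
rational polyhedral.

\begin{prop}\label{prop:infinite}
Let $X$ be an Albanese fiber of $\Hilb^n(S)$. For all but finitely many
$n$, some element of $\Bir(X)$ acts on $N^1(X)$ with infinite order. The
same holds for the universal cover of $X$.
\end{prop}

\begin{proof}
We have $v^\perp\cong U\oplus\langle-2n\rangle$, where $U$ is the
hyperbolic plane. By Nikulin \cite{Ni}, there are, up to scaling, only
finitely many hyperbolic lattices of rank three whose reflection group has
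finite index in the orthogonal group. We assume that $v^\perp$ is not one
of them. Let $\mathcal{D}\subset\cC$ be an open Weyl chamber of the
reflection group which meets the Hilbert chamber, and let $\ell$ be a very
general point of the intersection. The stabilizer of $\mathcal{D}$ in
$\Gamma$ is infinite. So it contains an element $g$ of infinite order.

Let $w$ be isotropic with $t:=\pr{v}{w}\in\{1,2\}$. Then
$\delta:=v-(2n/t)w$ lies in $v^\perp$, and $\delta^2=-2n$. The reflection
in $\delta$ is $x\mapsto x-(2/t)\pr{x}{w}\delta$, which is integral. Hence
$w^\perp$ does not meet $\mathcal{D}$.

By Proposition \ref{prop:codim} (2), $M_\ell$ and $M_{g\ell}$ therefore
parametrize the same objects outside subsets of codimension at least two.
Combining this with \eqref{eq:equiv}, we get a birational self-map $f$ of
$M_\ell$ with $f^*\theta(gx)=\theta(x)$. A power of $f$ preserves the
component $\Hilb^n(S)\times\Pic^0(S)$. After composing it with an element
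of $T$, we may assume that it preserves $X$. By Lemma \ref{lem:picard}, it
acts on $N^1(X)\cong v^\perp_\R$ as a nonzero power of $g$. Finally, a
birational self-map of $X$ lifts to the universal cover.
\end{proof}

\section{Appendix}

We compute the Picard number of the manifolds constructed in \cite{OS}.

\begin{lem}\label{lem:picard}
Let $n\geq3$, and let $X$ be a fiber of $\Hilb^n(S)\to\Alb(S)$. Then
$\pi_1(X)$ is finite. For the Hilbert chamber, $\theta:v^\perp_\R\to
N^1(Y)$ is an isomorphism for every connected \'etale cover $Y$ of $X$.
\end{lem}

\begin{proof}
Write $S=\C^2/\Lambda$ with $\Lambda=\pi_1(S)$. An element $g\in\Lambda$
acts by
$$
(z,z')\mapsto(z+\alpha(g),\ \zeta(g)z'+\beta(g)).
$$
Here $\zeta:\Lambda\to\mu_m$ is surjective, $\Alb(S)=\C/\alpha(\Lambda)$,
and $[\Lambda,\Lambda]$ has finite index in $\ker\alpha$. Put
$$
V=V_1\oplus V_2,\qquad
V_1:=\Bigl\{(z_i)\in\C^n\Bigm|\sum z_i=0\Bigr\},\qquad V_2:=\C^n .
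$$
Let $\Lambda_1\supset\Lambda_0$ be the subgroups of
$\Lambda^n\rtimes\mathfrak{S}_n$ defined by $\sum\alpha(g_i)=0$ and by
$g_1\cdots g_n\in[\Lambda,\Lambda]$ respectively. The index of $\Lambda_0$
in $\Lambda_1$ is finite, and the Hilbert-Chow morphism is a resolution
$X\to V/\Lambda_1$.

The group $\Lambda_0$ contains every element of $\Lambda_1$ which has a
fixed point. It is generated by the conjugates of the transpositions in
$\Lambda^n\rtimes\mathfrak{S}_n$, and these have fixed points in $V$. Hence
$V/\Lambda_0\to V/\Lambda_1$ is the universal cover. Resolving quotient
singularities does not change the fundamental group \cite[Thm. 7.8]{Ko}. So
$\pi_1(X)$ is finite, and the universal cover $\widetilde{X}$ is the
pull-back of $X$ to $V/\Lambda_0$.

Since $n\geq3$, the above conjugates of transpositions are all conjugate in
$\Lambda_0$. This is seen by using $\mathfrak{S}_n$ and the elements
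$(g,1,g^{-1},1,\dots,1)$. Therefore $\widetilde{X}\to V/\Lambda_0$ has
exactly one exceptional prime divisor.

The linear part of $\Lambda_0$ is $\Theta\rtimes\mathfrak{S}_n$, where
$\Theta:=\{(\zeta_i)\in\mu_m^n\mid\prod\zeta_i=1\}$. The group $\Theta$
acts trivially on $V_1$. It acts on $V_2$ by $n$ distinct nontrivial
characters. There is no $\mathfrak{S}_n$-invariant in $\wedge^2V_1$ or
$\wedge^2V_2$. Thus $H^2(V/\Lambda_0,\C)$ has the basis
$\sum dz_i\wedge d\bar z_i$, $\sum dz'_i\wedge d\bar z'_i$. These are the
classes induced by $\Num(S)$.

Hence $\widetilde{X}$ has Picard number $3$, and $N^1(\widetilde{X})$ is
spanned by these classes and the exceptional divisor. By \eqref{eq:theta},
$\theta(0,D,0)$ is, up to sign, the class induced by $D\in\Num(S)$.
Likewise $\theta(1,0,n)$ is, up to sign, half of the exceptional divisor.
So $\theta$ is an isomorphism onto $N^1(\widetilde{X})$. The same follows
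for the intermediate covers.
\end{proof}

\end{document}
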